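# Real Cayley octads and three sign patterns of orthogonal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Finashin's theorem that regular real Cayley M-octads form exactly 16 deformation classes, in 8 mirror pairs. An octad is encoded by a $4\times4$ orthogonal matrix. Such a matrix has one of three sign patterns, and for each pattern the components are read off from an explicit chart.

## 1. Introduction

A *regular M-octad*, below simply an *octad*, is a set of eight points of $\mathbb{RP}^3$, no four coplanar, that is the whole intersection of three quadrics in $\mathbb{CP}^3$. A *deformation class* is a path component of the space of octads. A *coarse class* is the union of a deformation class and its mirror image.

When two points of an octad collide, the Hessian quartic of its net of quadrics acquires a node. The *oval index* $\alpha$ counts the pairs of points that can collide with a solitary node. The *bridge index* $\beta$ counts those that can collide with a node having two real branches. Section 5 recalls the details.

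**Theorem** (Finashin [Fi]).

(a) *There are exactly 16 deformation classes of octads. They form 8 pairs of mirror images.*

(b) *The 8 pairs are classified by $(\alpha,\beta)$, which takes every value in $\{0,2,4\}\times\{0,3,4\}$ except $(4,3)$.*

Our proof also gives Finashin's monodromy groups, that is, the groups of permutations of the eight points realized by loops of octads. Here $D_4$ has order 8.

| | $\alpha=0$ | $\alpha=2$ | $\alpha=4$ |
|---|---|---|---|
| $\beta=0$ | $S_4$ | $\mathbb Z_2^2$ | $S_4$ |
| $\beta=3$ | $S_3$ | $\mathbb Z_2$ | |
| $\beta=4$ | $D_4$ | $\mathbb Z_2^2$ | $D_4$ |

**Previous work.** The proof in [Fi] is the only one I know. It passes to quartics with an even theta characteristic, using the real Hesse–Dixon correspondence as an isomorphism of moduli spaces. It then uses Klein's classification of real quartics and the description of theta characteristics by quadratic forms. To separate mirror images, it carries a linking-number invariant across walls, which are analysed by Picard–Lefschetz theory.

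Octads with a marked point correspond to configurations of seven points in the plane. Sekiguchi [Se] studied these through the root system $E_7$; see also [EGPSY]. Finashin and Zabun [FZ] found their 14 deformation classes by a case analysis built on the 11 simple arrangements of seven lines.

**What is new.** The proof is new, and it uses none of this theory and no earlier classification. Part (a) is proved completely in Sections 2–4, from Bézout's theorem and determinant identities. Chirality takes one parity count and does not depend on the classification. Section 5 proves (b) by matching our labels with Finashin's indices. His separate theorem on the adjacency of classes is not treated. His auxiliary classification of spin quartics is not needed, but the appendix proves it for completeness.

Encoding self-associated point sets by orthogonal matrices is classical; see [DO, Ch. III] and [GHSV]. The sign in Lemma 2 is a determinant analogue of the Viro–Kharlamov seven-point invariant [VD] used in [Fi].

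**Standard facts used.**

- *Bézout.* The intersection of three quadrics in $\mathbb{CP}^3$ has at most 8 irreducible components [Fu, Example 8.4.2]. If it is finite, its multiplicities sum to 8.
- *Jacobi.* A principal minor of an orthogonal matrix $R$ is $\det R$ times the complementary one. More generally, suppose two $4\times8$ matrices of rank 4 have orthogonal row spaces. Then the minor of the first on the columns $I^c$ is $\kappa(-1)^{\sum_{i\in I}i}$ times the minor of the second on the columns $I$, with $\kappa\neq0$ independent of $I$.

## 2. Octads as orthogonal matrices

For a matrix $A$ without zero entries, $A^*$ denotes the matrix of reciprocals of its entries.

Let $R\in O(4)$ have no zero entries. Let $M$ consist of three of its rows, and let $\pi_b$ be the product of the entries in column $b$ of $M$. The entries of $M^*\pi$ are the scalar products of pairs of rows of $M$, so
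$$M^*\pi=0.$$
No $\pi_b$ is zero. By Cramer's rule, the four maximal minors of $M^*$ are therefore all zero or all nonzero. The same holds for any three columns of $R$. Hence, if $B^*$ is invertible for one $3\times3$ submatrix $B$ of $R$, it is invertible for all of them. In that case we call $R$ *admissible*.

A *block* is a $2\times2$ submatrix. An admissible matrix is *regular* if no block is singular. All its minors are then nonzero, since its $3\times3$ minors are its entries up to sign.

Let $X(R)$ be the configuration formed by the columns $x_a$ of the identity matrix and the columns $y_b$ of $R$. The *moves* on $R$ are sign changes and permutations of rows or columns, and transposition.

**Lemma 1.** *The octads are exactly the projective images of the sets $X(R)$ with $R$ regular. An octad determines $R$ up to moves, and $R$ can be chosen continuously along a path of octads.*

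*Proof.* Let $v_1,\dots,v_8\in\mathbb R^4$ be vectors of which any four are independent, and write $v^2=vv^T$. Write a nontrivial relation $\sum\lambda_iv_i^2=0$ as
$$\sum_{\lambda_i>0}\lambda_iv_i^2=\sum_{\lambda_i<0}|\lambda_i|v_i^2 .$$
The image of each side is the span of the vectors occurring in it, so the two groups span the same nonzero subspace. A subspace of dimension $d\le3$ contains at most $d$ of the vectors. Hence the span is $\mathbb R^4$ and each group has four vectors. In particular no $\lambda_i$ vanishes, so the relation is unique up to a factor.

An octad lies on three independent quadrics, so it has such a relation. Rescale the $v_i$ so that $\lambda_i=\pm1$, and take one group as a basis. The relation becomes $I=RR^T$, where the columns of $R$ are the other group. The choices made change $R$ exactly by moves, and the construction is locally continuous. No four points are coplanar if and only if all minors of $R$ are nonzero.

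Now let $R\in O(4)$ have nonzero minors. The quadrics through $X(R)$ form a net, since there is exactly one relation. A quadric through the four coordinate points that is singular at $x_4$ has the form $c_1z_2z_3+c_2z_1z_3+c_3z_1z_2$. It contains the $y_b$ if and only if $cM^*=0$, where $M$ consists of the first three rows.

So the net is transversal at $x_4$ if and only if $R$ is admissible. By symmetry the same holds at each of the eight points. By Bézout, transversality at all eight points is equivalent to $X(R)$ being the whole intersection. ∎

**Lemma 2.** *No octad is deformation equivalent to its mirror image.*

*Proof.* Number the points. For a quadruple $I$, let $[I]$ be the determinant of its vectors in increasing order. Put
$$\chi_i=\prod_{I\not\ni i}\operatorname{sgn}[I].$$
Among these 35 quadruples, each of the seven points occurs 20 times and each pair of them 10 times. So $\chi_i$ depends neither on the representing vectors nor on the order of the seven points. A reflection reverses it, since 35 is odd.

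The matrices $(I\,|\,R)$ and $(I\,|-R)$ have orthogonal row spaces. By Jacobi, $\operatorname{sgn}([I][I^c])=\varepsilon\prod_{k\in I}\varepsilon_k$ for some signs $\varepsilon,\varepsilon_1,\dots,\varepsilon_8$. For $i\ne j$ this gives
$$\chi_i\chi_j=\prod_{I\ni i,\ I\not\ni j}\operatorname{sgn}([I][I^c])=1,$$
because there are 20 factors and each index lies in 20, 10 or 0 of these quadruples. The common value of the $\chi_i$ is thus a deformation invariant that changes under reflection. ∎

The group $PGL_4(\mathbb R)$ has two components. So the coarse classes are the components of the set of regular matrices, taken up to moves, and each consists of exactly two deformation classes. To prove (a), we must find eight coarse classes.

## 3. Sign patterns

Consider the patterns
$$H=\begin{pmatrix}+&+&+&+\\+&+&-&-\\+&-&+&-\\+&-&-&+\end{pmatrix},\quad
H'=\begin{pmatrix}-&+&+&+\\+&+&-&-\\+&-&+&-\\+&-&-&+\end{pmatrix},\quad
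T=\begin{pmatrix}+&+&+&+\\-&+&+&+\\-&-&+&+\\-&-&-&+\end{pmatrix}.$$
Call a row, column or block *odd* if the product of its entries is negative, and *even* otherwise. If $R$ has $k$ odd rows, put $\beta=k(4-k)$. Until Section 5, $\alpha$ and $\beta$ are only labels.

**Lemma 3.** *The number $\beta$ is invariant under moves. An orthogonal matrix without zero entries can be moved to the pattern $H$, $H'$ or $T$, according as $\beta=0$, $3$ or $4$.*

*Proof.* By orthogonality, no two rows or columns have equal or opposite signs. Changing the sign of a column replaces $k$ by $4-k$. Use such changes to make one row positive, choosing it from a smallest nonempty parity class. Up to sign, the other three rows are as follows.

- If $\beta=0$, they are the three splittings of the columns into two pairs.
- If $\beta=3$, each has a single minus, in three different columns.
- If $\beta=4$, one is a splitting and two have a single minus. These two minus signs lie on different sides of the splitting, since otherwise two columns would have equal signs.

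In each case the pattern is unique up to permutations and sign changes. Finally, each of $H,H',T$ has as many odd columns as odd rows, so transposition preserves $\beta$. ∎

Fix one of these patterns $S$. A *chamber* is a path component of the set of regular matrices with pattern $S$. A *symmetry* is a permutation of rows and columns, possibly with transposition, that preserves $S$ up to sign changes. Equivalently, it preserves the parity of every block. Symmetries act on the matrices with pattern $S$ by permuting the absolute values $m_{ab}=|R_{ab}|$.

By Lemma 1, **the coarse classes are the orbits of chambers under symmetries**. The monodromy group is the stabilizer of a chamber. Indeed, a loop of octads lifts to a path from $R$ to $gR$ for some symmetry $g$. Conversely, such a path joins $X(R)$ to a relabelled projective image of itself. The projective map preserves orientation by Lemma 2, so the path can be closed up.

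Our charts come from deleting a row. Let $s$ be a row of $S$, and let $S'$ be the remaining $3\times4$ pattern.

**Lemma 4.** *The space of admissible matrices with pattern $S$ is homeomorphic to the space of matrices $M$ with pattern $S'$, taken up to positive scaling of rows and columns, such that*

(i) *$\ker M$ is spanned by a vector with the signs of $s$;*

(ii) *$\ker M^*$ is spanned by a vector with the signs of the column products $\pi_b$.*

*Proof.* An admissible matrix satisfies (i) by orthogonality and (ii) by Section 2. Conversely, write the vector in (ii) as $(d_b\pi_b)$ with $d_b>0$. Up to a common factor, the $d_b$ are the only weights for which the rows of $M$ are orthogonal. Multiply column $b$ by $\sqrt{d_b}$, normalize the rows, and append the unit kernel vector with signs $s$. This is a continuous inverse. ∎

To record the signs of $2\times2$ minors, put, for $a\ne a'$ and $b\ne b'$,
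$$\tau(ab,a'b')=\operatorname{sgn}\Bigl(1-\frac{R_{ab'}R_{a'b}}{R_{ab}R_{a'b'}}\Bigr).\tag{1}$$
This is unchanged by scaling rows and columns. On an odd block it is $+$. On an even block it says which diagonal has the larger product in absolute value.

For a permutation $\sigma$ and a splitting $\{a,a'\},\{c,c'\}$ of the rows, Jacobi's identity gives
$$\tau(a\,\sigma a,\ a'\,\sigma a')\;\tau(c\,\sigma c,\ c'\,\sigma c')=\det R\cdot\operatorname{sgn}\sigma\cdot\prod_iS_{i,\sigma i}\tag{2}$$
for regular $R$. Complementary blocks are singular together. So a block can be singular only if both it and its complement are even, and we call such blocks *free*.

Number the rows and columns of $H,H'$ from 0 to 3, and those of $T$ from 1 to 4. Apply (2) to two complementary odd blocks. For $H$ and $H'$, rows $0,1$ and columns $1,3$ give $\det R=-1$. For $T$, rows and columns $1,2$ give $\det R=1$.

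## 4. The eight classes

### 4.1. The pattern $H$: three classes

Identify $\{0,1,2,3\}$ with $V=\mathbb F_2^2$, so that $H_{ab}$ is multiplicative in each index. The block with rows $a,a+c$ and columns $b,b+c'$ is even if and only if $c=c'$.

**Chambers.** Delete row 0. In $M$, the minor omitting column $e$ is, up to sign,
$$k_e=(\text{sum of five positive monomials in the }m_{ab})-\prod_{a\ne0}m_{a,a+e}.$$
For $e=0$ this is direct expansion, and translating the column index only changes the signs of rows. By Cramer's rule $(k_e)\in\ker M$; the signs are checked on $m_{ab}\equiv1$.

*At most one $k_e$ is $\le0$.* Indeed, if $k_e\le0$, the last product exceeds each of the five monomials. So for all distinct nonzero $a,a'$,
$$m_{a,a+e}\,m_{a',a'+e}>m_{a,a'+e}\,m_{a',a+e}.$$
Any $e'\neq e$ has the form $e+a+a'$, and replacing $e$ by $e'$ exchanges the two sides.

In particular, every matrix with this $3\times 4$ pattern has rank 3. Conditions (i) and (ii) say that all $k_e(M)$ and $k_e(M^*)$ are positive.

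Normalize $m_{a0}=m_{aa}=1$, and let $l_{ab}=\log m_{ab}$ for the other six entries. The eight conditions have the form $\sum_{i=1}^5\exp L_i(l)>1$ with $L_i$ linear. They hold at $l=0$. They persist under $l\mapsto \theta l$ for $0<\theta\le1$, because $\sum\xi_i^\theta\ge(\sum\xi_i)^\theta$ for positive $\xi_i$. So the admissible matrices form an open star-shaped neighbourhood of $0$ in $\mathbb R^6$.

The six free blocks of $M$ are singular on the hyperplanes
$$l_{ac}=l_{bc},\qquad l_{ab}+l_{ba}=0\qquad(\{a,b,c\}=\{1,2,3\}).$$
These are independent: if $l_{ac}=l_{bc}=p_c$ and all $p_a+p_b=0$, then $p=0$. Hence there are **64 chambers**, one in each orthant.

**Orbits.** Call $\{(a,a+e):a\in V\}$ the *diagonal* $e$. For $c\ne0$, write $\tau_c(a,b)$ for the sign (1) of the positions $(a,b)$ and $(a+c,b+c)$. Put $t(e,e+c)=\tau_c(0,e)$. Then $t(e',e)=-t(e,e')$, and (2) with $\sigma a=a+e$ gives
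$$\tau_c(a,a+e)=H_{ac}\,t(e,e+c).\tag{3}$$
So the chambers correspond to the 64 orientations $t$ of the complete graph on the four diagonals.

Call $e$ *white* if $\prod_{e'\ne e}t(e,e')=+$. By (3) this product equals $\prod_c\tau_c(a,a+e)$ for every $a$, so symmetries respect the colouring. The product of the four products is $(-1)^6=1$. Hence the number $\alpha$ of white diagonals is $0$, $2$ or $4$.

Reversing an edge changes the colours of its two ends. So all eight colourings with $\alpha$ even occur. Two different orientations have the same colouring exactly when they differ on a triangle or a 4-cycle.

Every permutation of $V$ is affine. The symmetries are therefore the maps $(a,b)\mapsto(ga+d,gb+d')$ with $g\in GL(V)$, possibly followed by transposition. They induce all permutations of the diagonals. The kernel of this action has order 8. It is generated by the following maps, whose effect is given by (3).

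- The translation $(a,b)\mapsto(a+d,b+d)$, $d\ne0$, reverses the 4-cycle of edges $\{e,e+c\}$ with $c\ne d$.
- Transposition reverses the triangle $123$.

So the kernel acts simply transitively on the orientations with a given colouring. There are **three orbits**, $\alpha=0,2,4$. The stabilizer of a chamber is isomorphic to the stabilizer of its colouring in $S_4$, namely $S_4$, $\mathbb Z_2^2$, $S_4$.

### 4.2. The pattern $H'$: two classes

**Chambers.** Delete row 0, so that $M$ has the same pattern as before. By (ii), we can scale it uniquely so that the rows of $M^*$ sum to zero and its first column consists of 2's:
$$M^*=\begin{pmatrix}2&\delta_1&-n_{12}&-n_{13}\\2&-n_{21}&\delta_2&-n_{23}\\2&-n_{31}&-n_{32}&\delta_3\end{pmatrix},\qquad n_{ab}>0,\quad \delta_a=n_{ab}+n_{ac}-2>0 .$$
At most one $k_e$ is nonpositive, so (i) says just $k_0(M)<0$. With $K_{ab}=\delta_a/n_{ab}$, this reads
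$$K_{12}K_{21}+K_{13}K_{31}+K_{23}K_{32}+K_{12}K_{23}K_{31}+K_{13}K_{32}K_{21}<1 .$$

Contract towards the point $\mathbf 1$ where all $n_{ab}=1$, by $n\mapsto(1-\theta)\mathbf 1+\theta n$ with $0<\theta\le1$. This multiplies each $\delta_a$ by $\theta$, so no $K_{ab}$ increases and the admissible set is preserved. Near $\mathbf 1$, that set is simply the cone $\delta_1,\delta_2,\delta_3>0$.

Complementary blocks of $H$ have equal parity. So the free pairs of $H'$ are the free pairs of $H$ that avoid the corner $(0,0)$. They are singular on the three hyperplanes $n_{ac}=n_{bc}$. As in 4.1, the three differences $n_{ac}-n_{bc}$ and the three $\delta_a$ are independent, and they vanish at $\mathbf 1$. Hence there are **8 chambers**.

**Orbits.** Formula (3) still holds when $e$ and $e+c$ are nonzero. So the chambers correspond to the orientations $t$ of the triangle $123$.

A symmetry must fix the corner, where the row and the column of exceptional parity meet. It is therefore also a symmetry of $H$. So the symmetry group is the product of $GL(V)=S_3$, which permutes the vertices of the triangle, and transposition, which reverses its edges.

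There are **two orbits**. The cyclic orientations have stabilizer $S_3$, and we label them $\alpha=0$. The transitive ones have stabilizer $\mathbb Z_2$, and we label them $\alpha=2$.

### 4.3. The pattern $T$: three classes

**Symmetries.** Place the labels $x_1,y_1,\dots,x_4,y_4$ at the vertices $z_1,\dots,z_8$ of an octagon. Entries of $R$ correspond to chords $x_ay_b$. A block is odd if and only if the chords $x_ax_{a'}$ and $y_by_{b'}$ cross. So every symmetry of the octagon is a symmetry of $T$. There are no others, because an entry lies in six odd blocks if it is a side and in four otherwise.

The crossing rule shows that the free blocks are the eight on $z_{k-2},z_k,z_{k+1},z_{k+3}$, with indices mod 8. Attach to the side $z_kz_{k+1}$ the sign
$$F_k=\tau(z_kz_{k+1},\ z_{k-2}z_{k+3}).$$
Symmetries permute these signs as they permute the sides. Formula (2) with $\sigma a=5-a$ gives $F_8=F_4$. By symmetry, $F_{k+4}=F_k$ for all $k$.

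**Chambers.** Delete row 4 and divide each column by its second entry, which is negative only in column 1. The columns become $(u_j,1,v_j)$, where $u_1,v_2<0$ and the other coordinates are positive. Put
$$P_j=(u_j,v_j),\qquad Q_j=(1/u_j,\,1/v_j).$$
The kernel vectors in (i) and (ii) now have signs $(+,-,-,+)$ and $(-,-,+,+)$. They are affine dependences, so the two conditions say:

> The segment $P_1P_4$ crosses $P_2P_3$, and the segment $Q_1Q_2$ crosses $Q_3Q_4$.

The segment $Q_1Q_2$ must then run from the second quadrant through the first to the fourth. Rescale the axes so that it passes through $(0,1)$ and $(1,0)$. This uses up the scaling. The points $P_1,P_2$ are now determined by arbitrary $v_1,u_2\in(0,1)$.

The second crossing condition says that $Q_3$ and $Q_4$ lie on opposite sides of the line $Q_1Q_2$. The two possibilities split the admissible set into two open halves. They are exchanged by the reflection of the octagon that fixes $x_2$ and $x_4$. We consider the half
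$$\frac1{u_3}+\frac1{v_3}<1<\frac1{u_4}+\frac1{v_4}.\tag{4}$$

Here $u_3,v_3>1$. So the line $P_2P_3$ has positive slope, and $P_1$ lies to its left. The first crossing condition requires $P_4$ to lie to its right:
$$(u_4-u_2)(v_3-v_2)>(u_3-u_2)(v_4-v_2).\tag{5}$$
This is also sufficient. It forces $v_4<v_3$, since $v_4\ge v_3$ would give $u_4>u_3$, contrary to (4). So $P_1$ and $P_4$ both lie in the strip $v_2<v<v_3$, and the segments cross.

Put $\rho=v_1/v_4$. The parameters $(u_2,u_3,u_4,\rho)$ lie in the convex set
$$0<u_2<1<u_3,\qquad u_2<u_4,\qquad \rho>0 .$$
Given any such parameters, the remaining conditions are
$$\frac1{v_4}>\max\Bigl(\rho,\ 1-\frac1{u_4}\Bigr),\qquad
v_3>\max\Bigl(\frac{u_3}{u_3-1},\ v_2+\frac{(u_3-u_2)(v_4-v_2)}{u_4-u_2}\Bigr).$$
So this half is homeomorphic to the product of the convex set and two open half-lines. On it,
$$F_3=\operatorname{sgn}(u_3-u_2)=+,\qquad F_5=\operatorname{sgn}(v_3-v_4)=+,$$
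$$F_8=\operatorname{sgn}(u_4-u_3),\qquad F_2=\operatorname{sgn}(1-\rho).$$
Hence each half contains four chambers, and there are **8 chambers** in all.

**Orbits.** Let $4+\alpha$ be the number of sides with $F_k=+$. This is invariant under symmetries. For $\alpha=0$ and for $\alpha=4$ there is one chamber in each half, and the reflection exchanges the two. The four chambers with $\alpha=2$ are distinguished by their pair of opposite negative sides, so rotations permute them transitively. There are **three orbits**.

For $\alpha=2$ the stabilizer is that of a pair of opposite sides, $\mathbb Z_2^2$. For $\alpha=0$ and $4$ it is the stabilizer of a half. The chamber with $\alpha=0$ shows that this is the group $D_4$ preserving the set of sides $x_ay_a$.

We have found $3+2+3=8$ coarse classes. With Lemma 2, this proves part (a) and the table of monodromy groups. ∎

## 5. The labels are the oval and bridge indices

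A *collision* is a path of octads along which two points merge, with the following kind of limit. The limit is an intersection of three quadrics consisting of a double point $z$ and six simple points, no four of these seven coplanar.

Exactly one quadric of the limit net is singular at $z$, and it is a cone. The tangent line $\ell$ of the double point does not lie on this cone, because the multiplicity is exactly two. The cone is a node of the Hessian quartic $\{\det=0\}$ of the net. The collision has *oval type* if this node is solitary, and *bridge type* otherwise.

Take $z$ as the fourth coordinate point, and let $C$ be the $3\times3$ matrix of the cone. The quadratic part of the determinant at the node is $-\det C\cdot h^TC^{-1}h$, where $h$ runs over the linear forms vanishing on $\ell$. So the type is oval if and only if no real tangent plane of the cone contains $\ell$. Equivalently, $\ell$ lies inside the cone.

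Call an entry $(a,b)$ *dominant* if all nine signs $\tau(ab,a'b')$ are $+$. Let $B$ be the complementary $3\times3$ submatrix, and put
$$\omega_{ab}=\operatorname{sgn}(\det B\,\det B^*).$$
Part (b) follows from the next two lemmas.

**Lemma 5.** *In the class labelled $(\alpha,\beta)$, there are $\alpha$ dominant entries with $\omega=+$ and $\beta$ with $\omega=-$.*

*Proof.* Along row $a$, Cramer's rule makes $\det B$ proportional to $(-1)^bR_{ab}$ and $\det B^*$ proportional to $(-1)^b\pi_b$. The same holds along columns. So, up to one overall sign, $\omega_{ab}$ is the product of the parities of row $a$ and column $b$.

*Pattern $H$.* Here $\omega_{00}=+$, so $\omega\equiv+$. The triples $(H_{ac})_{c\ne0}$, for $a\in V$, are the four sign triples with product $+$. By (3), each white diagonal has exactly one dominant entry, and the other diagonals have none.

*Pattern $H'$.* Here $\omega_{00}=-$. So $\omega=+$ exactly on the other entries of row 0 and column 0. Let $a,b$ be distinct and nonzero. Formula (2), with $\sigma$ the identity and the transposition $(a\,b)$, gives $\tau(aa,bb)=+$ and $\tau(00,ab)=-$. The latter implies $\tau(0b,a0)=+$.

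So the three entries $(a,a)$ are dominant, while $(0,0)$ and $(a,b)$ are not. By (3), $(0,e)$ is dominant when both signs $t(e,\cdot)$ are $+$, and $(e,0)$ is dominant when both are $-$. This gives two more entries for a transitive triangle and none for a cyclic one.

*Pattern $T$, in the half (4).* The triangles $P_1P_2P_3$ and $Q_1Q_2Q_3$ have opposite orientations, so $\omega_{44}=-$. Thus $\omega=-$ on the sides $x_ay_a$, and $\omega=+$ on the other four sides.

The even blocks through $(4,4)$ have opposite corner $(2,1)$, $(3,2)$ or $(3,1)$. Formula (2), with $\sigma=(1\,2)$ and $(2\,3)$, gives $\tau=+$ for the first two. The third sign is $F_7$. Also $\tau(41,24)=-\tau(44,21)=-$, so $(4,1)$ is not dominant. By symmetry, the dominant entries are exactly the sides with $F_k=+$. ∎

**Lemma 6.** *The pairs that can collide are the pairs $x_a,y_b$ with $(a,b)$ dominant. The type is oval if and only if $\omega_{ab}=+$.*

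*Proof.* Call two points $p,q$ *inseparable* if $[pJ][qJ]$ has the same sign for all triples $J$ of the other six points. Colliding points are inseparable.

Two $y$'s are never inseparable, since their columns would have equal or opposite signs. The same holds for two $x$'s. For the ten triples $J$ with at least two $x$'s, the ratios $[y_bJ]/(R_{ab}[x_aJ])$ are 1 and the nine numbers in (1). The other ten triples are symmetric to these. So $x_a,y_b$ are inseparable if and only if $(a,b)$ is dominant.

*The type.* Project from $x_a$. The other points become the three coordinate points and the columns of $M=(B_1\,B_2\,B_3\,|\,p)$, where $p$ is the image of $y_b$. The conic through the coordinate points, $B_1$ and $B_2$ is
$$q(\xi)=c_1\xi_2\xi_3+c_2\xi_1\xi_3+c_3\xi_1\xi_2,\qquad c=B_1^*\times B_2^* .$$
In a collision this conic tends to the cone, and $p$ tends to $\ell$. The point $p$ is inside the conic if and only if $c_1c_2c_3\,q(p)>0$. From $M^*\pi=0$ and the definition of $c$,
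$$q(p)=-\pi_3\det B^*,\qquad c_1c_2c_3=-(\pi_1\pi_2)^{-2}\prod_i(B_1\times B_2)_i .$$
Since $R^{-1}=R^T$, the Schur complement of the entry $R_{ab}$ is $B^{-T}$. Dominance says that it has the signs of $B$. So $B_1\times B_2$ has the signs of $(\det B)B_3$, and $c_1c_2c_3\,q(p)$ has the sign $\omega_{ab}$.

*Existence.* We use a classical fact. The quadrics through seven points, no four coplanar, form a net whose base locus is finite or a twisted cubic. (No quadric of the net contains a plane, and this excludes base lines and conics.)

Let $(a,b)$ be dominant, and put $x=x_a$ and $y=\operatorname{sgn}(R_{ab})y_b$. Slide these points to $x+\theta y$ and $y+\theta x$, for $0\le\theta\le1$, keeping the other six fixed. By inseparability, no four distinct points become coplanar. The relation among the squares persists, because
$$(x+\theta y)^2-(y+\theta x)^2=(1-\theta^2)(x^2-y^2).$$
At $\theta=1$, the net is tangent to the line $xy$ at $x+y$. So the slide is a collision, unless at some moment the base locus is a twisted cubic.

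In that case the determinants $[I]$ of the octad have the same signs as those of eight points on that cubic. (If $\theta=1$, split the double point along the cubic.) Consecutive points on a twisted cubic are inseparable, so there are eight dominant entries. By Lemma 5 the class is $(4,4)$.

For this last class, take seven real points $z,p_1,\dots,p_6$ on a twisted cubic. Every quadric through them contains the cubic. Hence the symmetric product $zw$ equals $\sum\lambda_kp_k^2$ for a suitable tangent vector $w$ at $z$. Projecting from $z$ shows that all $\lambda_k\ne0$.

Replace each $p_k$ by $p_k+h_kz$. This keeps the cone with vertex $z$ through the $p_k$. It keeps the relation too, with $w$ changed by $2\sum\lambda_kh_kp_k$ modulo $z$. Small $h_k$ therefore push the line $zw$ to either side of the cone, and the base locus becomes finite.

For small $\epsilon>0$, the points $z\pm\epsilon w$ and the new $p_k$ form octads with eight inseparable pairs, hence of class $(4,4)$. Letting $\epsilon\to0$ gives collisions of both types. The monodromy group $D_4$ is transitive on the four dominant entries with each value of $\omega$, so all eight pairs collide. ∎

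This completes the proof of the Theorem.

## Appendix. Spin M-quartics

This appendix is not used above. An *M-quartic* is a nonsingular real plane quartic with four ovals. In [Fi] the count of coarse classes is derived from the following statement. We follow the homological description given there, but include a proof of Klein's connectedness theorem by a standard pencil argument.

**Proposition.** *M-quartics with a theta characteristic form 11 components, 8 even and 3 odd.*

*Proof.* Fix four real points $p_i$ in general position. Suppose a real quartic form is negative at the $p_i$ and positive outside four disjoint discs around them. It changes sign eight times on each smooth real conic through the $p_i$, and four times on each line through two of them. These curves cover $\mathbb{RP}^2$, so by Bézout the real zero set is nonsingular. It has at least four components. Harnack's bound, applied to the normalizations of the irreducible components, then excludes complex singular points. So the form defines an M-quartic.

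Now let $f$ define any M-quartic, negative inside its ovals. By Bézout the ovals are not nested, and points chosen one inside each are in general position. The connected group $PGL_3(\mathbb R)$ moves these points to the $p_i$ in any order.

Let $g=q_1^2+q_2^2$, where $q_1,q_2$ span the conics through the $p_i$. By the criterion above, $f+\theta g$ defines an M-quartic for all $\theta\ge0$. For two such forms $f_0,f_1$ and large $\theta$, the criterion also holds on the segment from $f_0+\theta g$ to $f_1+\theta g$. So M-quartics form a connected space, and loops realize all permutations of the ovals.

Theta characteristics correspond to quadratic refinements $q$ of the intersection form on $H_1(\,\cdot\,;\mathbb F_2)$, with parity the Arf invariant [At, Mu]. The ovals $a_0,\dots,a_3$ cut the curve into two conjugate spheres with four holes. Let $b_{ij}$ be the union of an arc from $a_i$ to $a_j$ in one half with its conjugate. Modulo 2, its class does not depend on the arc, and $\sum a_i=0$ and $b_{ij}+b_{jk}=b_{ik}$. The classes $a_i,b_{0i}$, for $i=1,2,3$, form a symplectic basis.

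So $q$ amounts to two data: the even set $A$ of ovals with $q=1$, and a splitting $\{D,D^c\}$ of the ovals such that $q(b_{ij})=1$ exactly when it separates $a_i$ from $a_j$. The Arf invariant is $|A\cap D|\bmod2$. Put $\alpha=|A|$ and $\beta=|D|(4-|D|)$.

Up to $S_4$, these data are determined by $\alpha$, $\beta$ and the parity. The even cases are the eight pairs in the Theorem. The odd cases are $(2,3)$, $(4,3)$ and $(2,4)$. ∎
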